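\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\intt}{\text{\rm{-int}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

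\title[$\ell^2$ variation of infinite order]{$\ell^2$ variation of infinite order and the local Szeg\H o condition for Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen a theorem of Last--Lukic \cite{LL} on the a.c.\ spectrum of Jacobi matrices with $\ell^2$ bounded variation. We replace its hypothesis by a condition of infinite order, which holds whenever differences of some order are in $\ell^2$, and show that this condition is optimal on the exponential scale. Under the original hypothesis, we determine exactly where the local Szeg\H o condition holds. For this we prove a local Szeg\H o theorem for general Jacobi matrices.
\end{abstract}

\maketitle

\section{Introduction}

We consider half-line Jacobi matrices
\[
J=\begin{pmatrix} b_1&a_1&&\\ a_1&b_2&a_2&\\ &a_2&b_3&\ddots\\ &&\ddots&\ddots\end{pmatrix},
\qquad a_n>0,\quad b_n\in\bbR,
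\]
acting on $\ell^2(\bbN)$ and always subject to
\begin{equation}\label{bdd}
\sup_n\,(a_n+a_n^{-1}+|b_n|)<\infty .
\end{equation}
Write the spectral measure of $\delta_1$ as $d\mu=f(x)\,dx+d\mu_{\rm s}$. The set $\Sigma_\ac(J)=\{x\mid f(x)>0\}$ is the essential support of the a.c.\ spectrum, and statements about it are understood up to Lebesgue null sets. We also use the open set on which the local Szeg\H o condition holds,
\[
\Sz(J)=\{x\in\bbR\mid \log f\text{ is integrable on a neighborhood of }x\}.
\]
Clearly $\Sz(J)\subset\Sigma_\ac(J)$, and $\int_I\log f\,dx>-\infty$ for compact $I\subset\Sz(J)$.

By Deift--Killip \cite{DK} and Killip--Simon \cite{KS}, the a.c.\ spectrum of the free Jacobi matrix survives $\ell^2$ perturbations. Last \cite{Last07} conjectured the same for decaying potentials of $\ell^2$ bounded variation with step $q\in\bbN$, that is, under the condition
\begin{equation}\label{var}
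\sum_{n=1}^\infty\left(|a_{n+q}-a_n|^2+|b_{n+q}-b_n|^2\right)<\infty .
\end{equation}
Denisov \cite{Den} proved this, Kaluzhny--Shamis \cite{KSh} treated periodic backgrounds, and Lukic \cite{Luk} obtained analogs on the unit circle without asymptotic periodicity. The strongest result for Jacobi matrices that we know of is due to Last--Lukic \cite{LL}, and is stated in terms of right limits.

A right limit of $J$ is a two-sided Jacobi matrix $J^{(r)}$ whose coefficients are the pointwise limits of $(a_{n+n_j},b_{n+n_j})$ along some $n_j\to\infty$. Let $\cR$ be the set of right limits. Under \eqref{var} they are $q$-periodic. With the transfer matrices
\[
A_n(z)=\begin{pmatrix}(z-b_n)/a_n&-1/a_n\\ a_n&0\end{pmatrix},
\]
the discriminant of a $q$-periodic Jacobi matrix is $\Delta=\tr(A_q\cdots A_1)$. Its spectrum $\sigma=\Delta^{-1}([-2,2])$ consists of $q$ bands with disjoint interiors, and $\Delta$ maps each band bijectively onto $[-2,2]$; see \cite[Chapter 5]{Simon}. The $q$-interior of the spectrum is $q\intt(\sigma)=\Delta^{-1}((-2,2))$.

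\begin{thm}[{\cite[Theorem 1.2]{LL}}]\label{TLL}
If \eqref{bdd} and \eqref{var} hold, then
\begin{equation}\label{incl}
\bigcap_{\cR}q\intt(\sigma(J^{(r)}))\subset\Sz(J)\subset\Sigma_\ac(J)\subset\bigcap_{\cR}\sigma(J^{(r)}).
\end{equation}
\end{thm}

The last inclusion holds without \eqref{var}, by Last--Simon \cite{LS}. We will improve both the hypothesis and the conclusion of Theorem~\ref{TLL}.

We begin with the hypothesis. Let $\hat a(\theta)=\sum_{n\ge1}a_ne^{in\theta}$ and $\hat b(\theta)=\sum_{n\ge1}b_ne^{in\theta}$, as distributions on the circle. Condition \eqref{var} says that $(1-e^{iq\theta})\hat a$ and $(1-e^{iq\theta})\hat b$ are in $L^2$. We allow a weight which vanishes to infinite order. Namely, we assume that $\hat a,\hat b$ are locally $L^2$ functions on $\{e^{iq\theta}\ne1\}$ and that
\begin{equation}\label{inf}
\int_{-\pi}^{\pi}\left(|\hat a(\theta)|^2+|\hat b(\theta)|^2\right)\exp\left(-\frac{c}{|1-e^{iq\theta}|}\right)d\theta<\infty
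\quad\text{for all }c>0 .
\end{equation}

\begin{thm}\label{Tinf}
Let \eqref{bdd} and \eqref{inf} hold for some $q\in\bbN$. Then all right limits of $J$ are $q$-periodic and \eqref{incl} holds.
\end{thm}

In particular, with $S$ the shift $(Su)_n=u_{n+1}$, \eqref{incl} holds if
\begin{equation}\label{kth}
(S^q-1)^ka\in\ell^2,\quad (S^q-1)^kb\in\ell^2\qquad\text{for some }k\in\bbN .
\end{equation}
Theorem~\ref{TLL} is the case $k=1$. To our knowledge, the result is new already for $k=2$, $q=1$. Earlier results on higher differences are of two kinds. Sum rules reach the exponent $2$ but need an additional decay condition, such as $\ell^{2k+2}$; see Molchanov--Novitskii--Vainberg \cite{MNV} for Schr\"odinger operators and Yan \cite{Yan} for the unit circle. WKB methods need no such rate of decay but stop short of the exponent $2$. Stolz \cite{Stolz} assumes conditions of $\ell^1$ type, and Christ--Kiselev \cite{CK} treat Schr\"odinger operators with a derivative of the potential in $L^p$, $p<2$.

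The two corollaries of Theorem~\ref{TLL} in \cite{LL} extend accordingly.

\begin{cor}\label{Cq1}
Assume \eqref{bdd} and \eqref{inf}. If $q=1$, then
\[
\Sigma_\ac(J)=\big[\limsup_{n\to\infty}(b_n-2a_n),\ \liminf_{n\to\infty}(b_n+2a_n)\big].
\]
For any $q$, if all right limits have the same spectrum $\mathcal S$, then $\Sigma_\ac(J)=\mathcal S$.
\end{cor}

We turn to the conclusion of Theorem~\ref{TLL}. For $q>1$, closed gaps of the right limits can sweep out intervals, so the two intersections in \eqref{incl} can be far apart. Breuer--Last--Simon \cite{BLS} conjectured that $\Sigma_\ac(J)$ is the larger one. Last--Lukic showed that it can be either one, so right limits do not decide what happens in between. The next theorem decides it for the Szeg\H o condition. For $m\ge0$, let $J^{[m]}$ be the two-sided $q$-periodic Jacobi matrix with the same $a_n,b_n$ as $J$ for $mq<n\le(m+1)q$. We write $|\cdot|$ for Lebesgue measure.

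\begin{thm}\label{Tgap}
Let \eqref{bdd} and \eqref{var} hold, and let $x_0\in\bbR$. Then $x_0\in\Sz(J)$ if and only if, for some open interval $I\ni x_0$,
\begin{equation}\label{gaps}
\sum_{m=0}^\infty\big|I\setminus\sigma(J^{[m]})\big|^2<\infty .
\end{equation}
\end{thm}

At the points covered by Theorem~\ref{TLL}, the series \eqref{gaps} has only finitely many nonzero terms if $I$ is small. Here are examples in which Theorem~\ref{TLL} yields no a.c.\ spectrum and Theorem~\ref{Tgap} yields all of it.

\begin{cor}\label{Cex}
Let $F\subset[-\frac12,\frac12]$ be compact and nonempty, and let
\[
a_n=1,\qquad b_n=\beta_n+(-1)^n\operatorname{dist}(\beta_n,F),\qquad \beta_n=\tfrac32\cos(n^{1/3}).
\]
Then \eqref{var} holds with $q=2$, the first intersection in \eqref{incl} is empty, the last is $F$, and $\Sz(J)=\Int F$. In particular, $\Sigma_\ac(J)=F$ if $|\partial F|=0$.
\end{cor}

Theorem~\ref{Tgap} comes from a characterization of $\Sz(J)$ which needs no variation condition. For $\varphi\in C_c^\infty(\bbR)$, define the smooth bounded function
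\[
\tilde\varphi(t)=\mathrm{p.v.}\int\frac{\varphi(x)}{t-x}\,dx .
\]

\begin{thm}\label{Tloc}
Let \eqref{bdd} hold and let $O\subset\bbR$ be open. Then $O\subset\Sz(J)$ if and only if, for every $\varphi\in C_c^\infty(O)$,
\begin{equation}\label{string}
\sum_{n=1}^\infty\left|\tilde\varphi(J)_{n,n}\right|^2+\sum_{n=1}^\infty\left|a_n\tilde\varphi(J)_{n,n+1}-\frac12\int\varphi\,dx\right|^2<\infty .
\end{equation}
\end{thm}

Unlike the Killip--Simon theorem \cite{KS}, this involves no condition on the spectrum outside $O$. The summands in \eqref{string} vanish for two-sided matrices that are reflectionless on $O$. Thus Theorem~\ref{Tloc} can be read as an $\ell^2$ counterpart, with a converse, of Remling's theorem \cite{Rem} that right limits are reflectionless on $\Sigma_\ac(J)$. It also gives the following.

\begin{cor}\label{CHS}
If $J$ and $J'$ obey \eqref{bdd} and $J-J'$ is Hilbert--Schmidt, then $\Sz(J)=\Sz(J')$.
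\end{cor}

\begin{remark}
Theorems~\ref{Tgap} and \ref{Tloc} determine $\Sz(J)$, and we do not determine $\Sigma_\ac(J)\setminus\Sz(J)$. In particular, Corollary~\ref{CHS} verifies the conjecture of Kiselev--Last--Simon \cite{KLS}, that $\ell^2$ perturbations preserve $\Sigma_\ac$, only on the part $\Sz(J)$.
\end{remark}

Finally, in Theorem~\ref{Tinf} it is not enough to assume \eqref{inf} for one value of $c$, however small.

\begin{thm}\label{Tsharp}
Let $q=1$ and $c>0$. There exist $\lambda\in(0,2)$ and a Jacobi matrix obeying \eqref{bdd}, with $a_n\equiv1$ and $b_{n+1}-b_n\to0$, such that the integral in \eqref{inf} is finite for this $c$ and
\[
\bigcap_{\cR}1\intt(\sigma(J^{(r)}))=(-2+\lambda,2-\lambda),\qquad \Sigma_\ac(J)=\emptyset .
\]
\end{thm}

Section~\ref{S2} gives a sufficient condition for $x_0\in\Sz(J)$ in terms of approximate solutions of the Riccati recursion. We use it to prove Theorem~\ref{Tinf} in Section~\ref{S3} and Theorem~\ref{Tloc} in Section~\ref{S4}. Theorem~\ref{Tgap} is proved in Section~\ref{S5}, the corollaries in Section~\ref{S6}, and Theorem~\ref{Tsharp} in Section~\ref{S7}.

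\section{Estimates for approximate solutions of the Riccati recursion}\label{S2}

Let
\[
F_n(z,w)=\frac1{b_n-z-a_n^2w},\qquad
\cF_m(z,\cdot)=F_{mq+1}(z,\cdot)\circ\dots\circ F_{mq+q}(z,\cdot).
\]
The $m$-functions $m_n$ of the $n$ times stripped matrices obey $m_{n-1}=F_n(z,m_n)$, where $m_0(z)=\int(x-z)^{-1}d\mu(x)$. These maps describe the action of transfer matrices on row vectors:
\begin{equation}\label{row}
(1,w)A_n(z)=\frac{z-b_n+a_n^2w}{a_n}\,\big(1,F_n(z,w)\big).
\end{equation}
For $\Im z\ge0$, $F_n(z,\cdot)$ maps the upper half-plane $\bbC_+$ to itself, and for real $z$ it is an automorphism of $\bbC_+$. We will use the following consequence of \eqref{bdd} and compactness without further comment. If $K\subset\bbC_+$ is compact and $\Omega$ is a small enough disk centered at $x_0\in\bbR$, then the $\cF_m$ map $\Omega\times K$ into a fixed compact subset of $\bbC_+$ and are Lipschitz there, uniformly in $m$.

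\begin{prop}\label{Pmain}
Assume \eqref{bdd}. Let $\Omega$ be an open disk centered at $x_0\in\bbR$ and let $K\subset\bbC_+$ be compact. Suppose that there are analytic functions $M_m:\Omega\to K$, $m\ge m_0$, with
\begin{equation}\label{approx}
\sup_{z\in\Omega}\sum_{m\ge m_0}\big|M_m(z)-\cF_m(z,M_{m+1}(z))\big|^2<\infty .
\end{equation}
Then $x_0\in\Sz(J)$.
\end{prop}

As in Killip \cite{Kil} and Denisov \cite{Den}, we bound a logarithmic integral on $\bbR$ through estimates in $\bbC_+$ which blow up like a power of $\Im z$. We obtain these from hyperbolic contraction, a tool used for a.c.\ spectrum in \cite{FHS}. The approximating measures are of the kind introduced by Carmona \cite{Car}.

\begin{proof}
Let $\tilde M_m(z)=\cF_m(z,M_{m+1}(z))$. After shrinking $\Omega$ and enlarging $K$, the $\tilde M_m$ also take values in $K$. Fix $r\in(0,1)$ smaller than the radius of $\Omega$. By \eqref{approx} and the mean value inequality, the sequence
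\[
\epsilon_m=\max_{|z-x_0|\le r}|M_m(z)-\tilde M_m(z)|
\]
is in $\ell^2$. From now on $z=x+iy$, $|z-x_0|\le r$, $y\ge0$, and constants are independent of $z$, $m$ and $N$.

For $N>m_0$, define $w_N=i$ and $w_m(z)=\cF_m(z,w_{m+1}(z))$ for $0\le m<N$. These rational functions take values in $\bbC_+$ for $y\ge0$, and $|w_m|\le1/y$. Let $\rho(u,v)=|u-v|/|u-\bar v|$ be the pseudohyperbolic metric on $\bbC_+$ and put $\rho_m=\rho(w_m,M_m)<1$.

Since $F_n(z,w)=F_n(x,w+it)$ with $t=y/a_n^2$,
\[
\rho(F_n(z,u),F_n(z,v))^2=\frac{|u-v|^2}{|u-\bar v+2it|^2}\le\frac{\rho(u,v)^2}{1+4t|u-\bar v|^{-2}\Im v}.
\]
We apply this to the innermost factor of $\cF_m$, with $u=w_{m+1}$ and $v=M_{m+1}$, and apply the Schwarz--Pick lemma to the other factors. This gives $\rho(w_m,\tilde M_m)\le(1-cy^3)\rho_{m+1}$ for some $c\in(0,1)$, so
\[
\rho_m\le(1-cy^3)\rho_{m+1}+C\epsilon_m .
\]
Taking $\ell^2$ norms and using $\rho_N<1$, we obtain
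\begin{equation}\label{rho}
\Big(\sum_{m=m_0}^{N-1}\rho_m^2\Big)^{1/2}\le Cy^{-3}.
\end{equation}

Write $M^*(z)=\overline{M(\bar z)}$ and consider the cross ratio
\[
h_m=\frac{(w_m-\tilde M_m^*)(M_m-M_m^*)}{(w_m-M_m^*)(M_m-\tilde M_m^*)}
=1+\frac{(w_m-M_m)(\tilde M_m^*-M_m^*)}{(w_m-M_m^*)(M_m-\tilde M_m^*)} .
\]
The starred functions take values in a compact subset of the lower half-plane. Hence $h_m$ is analytic in the half-disk and continuous on its closure, and $|w_m-\overline{M_m}|\le C|w_m-M_m^*|$. Therefore $|h_m-1|\le C\epsilon_m\rho_m$. Increasing $m_0$, we may assume that $C\epsilon_m\le\frac12$. By \eqref{rho} and Cauchy--Schwarz, the function $g_N=\sum_{m=m_0}^{N-1}\log h_m$ obeys $|g_N|\le Cy^{-3}$. The polynomial $\omega(z)=(r^2-(z-x_0)^2)^3$ has modulus $(2ry)^3$ on the semicircle. Thus Cauchy's theorem gives, with $I=[x_0-r,x_0+r]$,
\begin{equation}\label{cauchy}
\Big|\int_I\omega(x)g_N(x)\,dx\Big|\le C .
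\end{equation}

Now let $z=x\in I$. Then $\rho(w_m,\tilde M_m)=\rho_{m+1}$, and the identity $1-\rho(u,v)^2=4\Im u\Im v/|u-\bar v|^2$ shows that
\[
|h_m|^2=\frac{1-\rho_m^2}{1-\rho_{m+1}^2}\,\big(1-\rho(M_m,\tilde M_m)^2\big)\le\frac{1-\rho_m^2}{1-\rho_{m+1}^2}.
\]
Since $\rho_N=\rho(i,M_N)$ stays away from $1$, we get $\log(1-\rho_{m_0}^2)\ge2\Re g_N-C$. The function $v=\cF_0\circ\dots\circ\cF_{m_0-1}(M_{m_0})$ is continuous from $I$ to $\bbC_+$ and independent of $N$, and
\[
1-\rho_{m_0}^2=1-\rho(w_0,v)^2\le\frac{4\Im w_0}{\Im v}.
\]
Together with \eqref{cauchy}, this yields
\begin{equation}\label{ent}
\int_I\omega(x)\log\Im w_0(x)\,dx\ge-C .
\end{equation}

The function $w_0$ is the Borel transform of the probability measure $d\mu^N=\pi^{-1}\Im w_0(x)\,dx$. For $\Im z>\sup a_n$, the maps $F_n(z,\cdot)$ are uniform Euclidean contractions of $\bbC_+$, so $w_0(z)$ tends to the Borel transform of $\mu$ as $N\to\infty$. Hence $\mu^N\to\mu$ weakly. The entropy $\nu\mapsto\int_I\omega\log(d\nu_\ac/dx)\,dx$ is weakly upper semicontinuous \cite[Theorem 2.2.3]{Simon}, so \eqref{ent} implies $\int_I\omega\log f\,dx>-\infty$. Since $\log^+f\le f$ is integrable, $x_0\in\Sz(J)$.
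\end{proof}

\section{Proof of Theorem~\ref{Tinf}}\label{S3}

Under \eqref{var}, one could take for $M_m$ the fixed point of $\cF_m$. Under \eqref{inf} this is too crude. We will instead solve exactly a modified recursion, in which $M_{m+1}-M_m$ is replaced by its low frequency part, and then show that the high frequency part of the solution is in $\ell^2$.

For $u\in\ell^\infty(\bbZ)$ let $\hat u=\sum u_me^{im\theta}$, and let $\cB_\epsilon$ be the space of $u\in\ell^\infty(\bbZ)$ with $\supp\hat u\subset[-\epsilon,\epsilon]$ modulo $2\pi$. It is closed in $\ell^\infty$ and invariant under Fourier multipliers with smooth symbols, and $\cB_\epsilon\cdot\cB_{\epsilon'}\subset\cB_{\epsilon+\epsilon'}$. Put
\[
E(u,\epsilon)=\inf_{v\in\cB_\epsilon}\|u-v\|_2=\Big(\int_{\epsilon<|\theta|\le\pi}|\hat u|^2\,\frac{d\theta}{2\pi}\Big)^{1/2}\in[0,\infty].
\]
Let $\cA$ be the space of $u\in\ell^\infty(\bbZ)$ such that $\sup_{0<\epsilon\le1}e^{-c/\epsilon}E(u,\epsilon)<\infty$ for every $c>0$. It contains the constants and the indicator functions of half-lines.

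Fix $\phi\in C_c^\infty(-2,2)$ equal to $1$ near $[-1,1]$. For $\epsilon\le1$, let $L_\epsilon$ be the multiplier with symbol $\phi(\theta/\epsilon)$. It is the identity on $\cB_\epsilon$. Its kernel has the form $\epsilon\check\phi(\epsilon m)$ with $\check\phi$ a Schwartz function, so
\begin{equation}\label{bern}
\|(S-1)L_\epsilon\|_{\ell^p\to\ell^p}\le C\epsilon,\qquad 1\le p\le\infty .
\end{equation}

\begin{lemma}\label{LA}
\begin{enumerate}[{\rm (i)}]
\item For each $\eta\in(0,1)$ there is $\tau\in(0,1)$ and a family of multipliers $\Pi_\epsilon:\ell^\infty\to\cB_\epsilon$, $0<\epsilon\le1$, such that
\[
\|\Pi_\epsilon u\|_\infty\le(1+\eta)\|u\|_\infty,\qquad \|u-\Pi_\epsilon u\|_2\le3E(u,\tau\epsilon).
\]
\item $\cA$ is an algebra, and $u_{m+1}-u_m\to0$ for every $u\in\cA$.
\item If \eqref{inf} holds, then for $1\le j\le q$ the sequences $(a_{mq+j})_{m\ge0}$ and $(b_{mq+j})_{m\ge0}$, extended by zero, are in $\cA$.
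\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use de la Vall\'ee Poussin kernels. The function $t_\delta(\theta)=\max(1-|\theta|/\delta,0)$ has nonnegative Fourier coefficients with sum $1$. Choose $s\in(0,1)$ with $(1+s)/(1-s)\le1+\eta$. Then $(t_{\epsilon/2}-st_{s\epsilon/2})/(1-s)$ equals $1$ for $|\theta|\le s\epsilon/2$, and its coefficients have $\ell^1$ norm at most $1+\eta$. Convolving it with a smooth probability density supported in $|\theta|\le s\epsilon/8$ does not increase this norm. The resulting multiplier $\Pi_\epsilon$ is the identity on $\cB_{\tau\epsilon}$ for $\tau=s/4$, and both estimates follow.

(ii) By (i),
\[
E(uv,2\epsilon)\le\|uv-(\Pi_\epsilon u)(\Pi_\epsilon v)\|_2\le3\|v\|_\infty E(u,\tau\epsilon)+6\|u\|_\infty E(v,\tau\epsilon),
\]
so $\cA$ is an algebra. If $u\in\cA$, then $u-L_\epsilon u\in\ell^2$. By \eqref{bern}, $\limsup|u_{m+1}-u_m|\le C\epsilon\|u\|_\infty$ for every $\epsilon$.

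(iii) If $u_m=b_{mq+j}$, then
\[
e^{ij\theta}\hat u(q\theta)=\frac1q\sum_{l=0}^{q-1}e^{-2\pi ijl/q}\,\hat b(\theta+2\pi l/q).
\]
Hence $\int|\hat u|^2\exp(-c/|1-e^{i\theta}|)\,d\theta<\infty$ for all $c>0$, which implies $u\in\cA$. The same applies to $a$.
\end{proof}

By (ii) and (iii), all right limits are $q$-periodic. Fix $x_0\in\bigcap_\cR q\intt(\sigma(J^{(r)}))$. It remains to show that $x_0\in\Sz(J)$.

Let $\Phi_m=A_{mq+q}\cdots A_{mq+1}$ and write
\[
a_{mq+1}\cdots a_{mq+q}\,\Phi_m(z)=\begin{pmatrix}\mathsf a_m&\mathsf b_m\\ \mathsf c_m&\mathsf d_m\end{pmatrix},\qquad
\mathsf r_m=-(\mathsf a_m-\mathsf d_m)^2-4\mathsf b_m\mathsf c_m .
\]
By Lemma~\ref{LA}, these five quantities are polynomials in $z$ whose coefficients, as sequences in $m$, lie in $\cA$. By \eqref{row},
\[
\cF_m(z,w)=\frac{\mathsf b_m+\mathsf d_mw}{\mathsf a_m+\mathsf c_mw}.
\]
Every limit point of $\tr\Phi_m(x_0)$ is the value at $x_0$ of the discriminant of a right limit, so $\limsup|\tr\Phi_m(x_0)|<2$. Since
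\[
\mathsf r_m=(a_{mq+1}\cdots a_{mq+q})^2\big(4-(\tr\Phi_m)^2\big),
\]
$\mathsf r_m(x_0)$ is eventually bounded below by a positive constant. So is $|\mathsf c_m(x_0)|$, because $-4\mathsf b_m\mathsf c_m\ge\mathsf r_m$ at $x_0$. By Lemma~\ref{LA}(ii), the sign of $\mathsf c_m(x_0)$ is eventually constant. Changing the sign of all four entries affects neither $\cF_m$ nor $\mathsf r_m$. We may therefore assume that, for some $B\ge1$ and all $m\ge m_0$,
\begin{equation}\label{box}
|\mathsf a_m(x_0)|,\ |\mathsf d_m(x_0)|\le B,\qquad B^{-1}\le\mathsf c_m(x_0),\ \mathsf r_m(x_0)\le B .
\end{equation}

The equation $M=\cF_m(z,M+u)$ is quadratic in $M$. Omitting the index $m$, one of its solutions is
\begin{equation}\label{quad}
M=\frac{\mathsf d-\mathsf a-\mathsf cu+i\sqrt{\mathsf r-2\mathsf cu(\mathsf a+\mathsf d)-\mathsf c^2u^2}}{2\mathsf c},
\end{equation}
with the principal square root. Give $\bbC^4$ the maximum norm, define $Y\in\bbC^4$ by
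\begin{equation}\label{Y}
(\mathsf a,\mathsf c,\mathsf d,\mathsf r)=(0,2B,0,2B)+\big(2B-\tfrac1{2B}\big)Y,
\end{equation}
and denote the right side of \eqref{quad} by $\Gamma(Y,u)$. For $|Y|\le1$ we have $\Re\mathsf c,\Re\mathsf r\ge1/(2B)$. So for small $\delta\in(0,\frac12]$, $\Gamma$ is analytic near the set $|Y|\le1$, $|u|\le\delta$, and on this set
\[
|\Gamma|\le\Lambda,\qquad|\Gamma(Y,u)-\Gamma(Y',u')|\le\Lambda(|Y-Y'|+|u-u'|)
\]
for some $\Lambda$.

For $m\ge m_0$ define $Y_m(z)$ by \eqref{Y}, and set $Y_m(z)=0$ for $m<m_0$. By \eqref{box}, there is a disk $\Omega$ centered at $x_0$ and there are $\eta,\kappa\in(0,1)$ such that
\begin{equation}\label{small}
(1+\eta)\|Y(z)\|_\infty\le\kappa,\qquad z\in\Omega .
\end{equation}
Also by \eqref{box}, the points $\Gamma(Y_m(x_0),0)$, $m\ge m_0$, lie in a compact subset of $\bbC_+$. Decreasing $\delta$ and $\Omega$, we find a compact $K\subset\bbC_+$ such that
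\begin{equation}\label{inK}
\Gamma(Y_m(z),u)+u'\in K\qquad\text{for }m\ge m_0,\ z\in\Omega,\ |u|,|u'|\le\delta .
\end{equation}
Finally, using \eqref{bern}, fix $\epsilon_0\le1$ such that $T=(S-1)L_{\epsilon_0}$ has norm at most $\delta/\Lambda$ on $\ell^2$ and on $\ell^\infty$.

\begin{lemma}\label{Lfix}
For each $Y\in\ell^\infty(\bbZ,\bbC^4)$ with $\|Y\|_\infty\le1$, the equation
\begin{equation}\label{fix}
M_m=\Gamma(Y_m,(TM)_m),\qquad m\in\bbZ,
\end{equation}
has a unique solution $M=\cM[Y]$ with $\|M\|_\infty\le\Lambda$. For $\|Y\|_\infty\le\kappa$ there is an expansion $\cM[Y]=\sum_{k\ge0}\cM_k[Y]$, convergent in $\ell^\infty$, such that $\cM_0[Y]$ is a constant sequence and, for $k\ge1$,
\begin{enumerate}[{\rm (i)}]
\item $\|\cM_k[Y]-\cM_k[Y']\|_2\le2\Lambda\kappa^{k-1}\|Y-Y'\|_2$ if $\|Y\|_\infty,\|Y'\|_\infty\le\kappa$;
\item $\cM_k[Y]\in\cB_{k\epsilon}$ if the components of $Y$ are in $\cB_\epsilon$.
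\end{enumerate}
\end{lemma}

\begin{proof}
The map $M\mapsto\Gamma(Y,TM)$ is a contraction of the ball $\|M\|_\infty\le\Lambda$ with constant $\frac12$. So the iterates $M^0=0$, $M^{j+1}[Y]=\Gamma(Y,TM^j[Y])$ converge to its fixed point, uniformly in $Y$. They obey
\[
\|M^{j+1}[Y]-M^{j+1}[Y']\|_2\le\Lambda\|Y-Y'\|_2+\tfrac12\|M^j[Y]-M^j[Y']\|_2,
\]
so induction and Fatou's lemma give
\begin{equation}\label{lip}
\|\cM[Y]-\cM[Y']\|_2\le2\Lambda\|Y-Y'\|_2 .
\end{equation}

Let $\|Y\|_\infty\le\kappa$. The entries of $M^j[tY]$ and $\cM[tY]$ are analytic in $|t|<1/\kappa$, continuous on the closed disk and bounded by $\Lambda$. Define $\cM_k[Y]$ as the coefficient of $t^k$ in $\cM[tY]$. Cauchy's formula on $|t|=1/\kappa$ gives $\|\cM_k[Y]\|_\infty\le\Lambda\kappa^k$. Combined with \eqref{lip} and Minkowski's inequality, it gives (i).

Since $T$ annihilates constants, $M^j[0]$ is a constant sequence and $TM^j[tY]$ vanishes at $t=0$. Let the components of $Y$ be in $\cB_\epsilon$, and suppose that for every $k\ge1$ the coefficient of $t^k$ in $M^j[tY]$ is in $\cB_{k\epsilon}$. Then the same holds for $TM^j[tY]$. Expand $\Gamma$ in its Taylor series at $(0,0)$. The coefficient of $t^k$ in $M^{j+1}[tY]$ is a finite linear combination of products of coefficients of $tY$ and $TM^j[tY]$ whose degrees add up to $k$. It therefore lies in $\cB_{k\epsilon}$. Induction on $j$ and the limit $j\to\infty$ prove (ii).
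\end{proof}

Set $M(z)=\cM[Y(z)]$. Each $M_m$ is analytic on $\Omega$, as a uniform limit of the iterates, and takes values in $K$ for $m\ge m_0$ by \eqref{inK}.

For $k\ge1$ let $Y'=\Pi_{\epsilon_0/k}Y(z)$. By \eqref{small}, $\|Y'\|_\infty\le\kappa$. By Lemma~\ref{Lfix}(ii), $\cM_k[Y']\in\cB_{\epsilon_0}$, so it is annihilated by $1-L_{\epsilon_0}$. The components of $Y(z)$ are polynomials in $z$ with coefficients in $\cA$. Hence Lemma~\ref{Lfix}(i) and Lemma~\ref{LA}(i) give, for every $c>0$,
\[
\|(1-L_{\epsilon_0})\cM_k[Y(z)]\|_2\le C\kappa^k\|Y(z)-Y'\|_2\le C_c\,\kappa^ke^{ck/(\tau\epsilon_0)},
\]
uniformly in $k$ and $z\in\Omega$. For small $c$ this is summable in $k$, and so
\[
\sup_{z\in\Omega}\|(1-L_{\epsilon_0})M(z)\|_2<\infty .
\]
By \eqref{fix}, $M_m=\cF_m(z,M_m+(TM)_m)$ for $m\ge m_0$. By \eqref{inK}, after shrinking $\Omega$,
\begin{align*}
|M_m-\cF_m(z,M_{m+1})|&\le C|M_{m+1}-M_m-(TM)_m|\\
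&=C\big|\big((S-1)(1-L_{\epsilon_0})M\big)_m\big| .
\end{align*}
Thus \eqref{approx} holds, and Proposition~\ref{Pmain} gives $x_0\in\Sz(J)$. This proves the first inclusion in \eqref{incl}. The other two hold for every $J$, so Theorem~\ref{Tinf} is proved.

\section{Proof of Theorem~\ref{Tloc}}\label{S4}

For a bounded Borel function $g$, let
\[
P_n(g)=\begin{pmatrix}g(J)_{n+1,n+1}&a_ng(J)_{n,n+1}\\ a_ng(J)_{n,n+1}&a_n^2g(J)_{n,n}\end{pmatrix},\qquad
Z=\begin{pmatrix}0&\frac12\\ \frac12&0\end{pmatrix},
\]
and define
\[
W_n(z)=P_n\big((\cdot-z)^{-1}\big)-Z,\qquad R_n(\varphi)=P_n(\tilde\varphi)-Z\int\varphi\,dx .
\]
By \eqref{bdd}, condition \eqref{string} is equivalent to
\begin{equation}\label{Rsum}
\sum_n\|R_n(\varphi)\|^2<\infty .
\end{equation}

For $z\notin\bbR$, the Green's function is $(J-z)^{-1}_{j,k}=u_j^-u_k^+$, $j\le k$. Here $u^+$ is the solution which is $\ell^2$ at $+\infty$, $u^-$ obeys the boundary condition, and $a_n(u_n^-u_{n+1}^+-u_{n+1}^-u_n^+)=1$. It follows that
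\begin{equation}\label{VZV}
W_n=V_nZV_n^T,\qquad V_n=\begin{pmatrix}u_{n+1}^+&u_{n+1}^-\\ a_nu_n^+&a_nu_n^-\end{pmatrix},\qquad\det V_n=1 .
\end{equation}
Since $V_n=A_nV_{n-1}$, and since $P_n(g)\ge0$ for $g\ge0$,
\begin{equation}\label{Wprop}
W_n=A_nW_{n-1}A_n^T,\qquad\det W_n=-\tfrac14,\qquad\Im W_n(z)\ge0\ \text{ for }z\in\bbC_+ .
\end{equation}
All of this applies to two-sided matrices as well, with $u^-$ being $\ell^2$ at $-\infty$.

We also need two standard inequalities for Hermitian matrices $X,X'$ and real $g$:
\begin{align}
\|g(X')-g(X)\|_\HS&\le\|g'\|_\infty\|X'-X\|_\HS,\label{HS1}\\
\big|\tr\big(g(X')-g(X)-g'(X)(X'-X)\big)\big|&\le\tfrac12\|g''\|_\infty\|X'-X\|_\HS^2.\label{HS2}
\end{align}
The suprema are over an interval containing both spectra. Both follow from the scalar case by the formula $\tr(g_1(X)g_2(X'))=\sum_{j,k}g_1(\lambda_j)g_2(\lambda_k')|\langle e_j,e_k'\rangle|^2$, written in orthonormal eigenbases of $X$ and $X'$.

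\begin{proof}[Proof of necessity]
Let $O\subset\Sz(J)$. By linearity, we may assume $\varphi\ge0$. The function $U(t)=\int\varphi(x)\log|t-x|\,dx$ has $U'=\tilde\varphi$, and $U''$ is bounded. For an $N\times N$ Jacobi matrix $X$ with positive off-diagonal entries, let
\[
H(X)=\tr U(X)-\Big(\int\varphi\,dx\Big)\sum_{n=1}^{N-1}\log X_{n,n+1}.
\]
With a polynomial in place of $U$, this is the coefficient side of the sum rules in \cite{KS,NPVY}; see also \cite{GNR}. We will show that the $N\times N$ truncation $J_N$ of $J$ minimizes $H$ up to a constant independent of $N$, and deduce a bound on the gradient.

By Cramer's rule,
\[
H(X)=-\int\varphi(x)\log\big|(X-x)^{-1}_{1,N}\big|\,dx .
\]
Here $(X-x)^{-1}_{1,N}=\sum_j\nu_j/(\lambda_j-x)$ with real $\nu_j$ and $\sum|\nu_j|\le1$. Boole's identity (see \cite{Loo}) says that for positive $\nu_j$ the modulus of such a sum exceeds $s$ on a set of measure $2s^{-1}\sum\nu_j$. Separating the signs, we get $|\{x\mid|(X-x)^{-1}_{1,N}|>s\}|\le4/s$. Hence
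\begin{equation}\label{Hlow}
H(X)\ge-4\|\varphi\|_\infty\qquad\text{for all }X .
\end{equation}
If $p_N$ is the orthonormal polynomial of degree $N$ for $\mu$, then $H(J_N)=\int\varphi\log|a_Np_N|\,dx$. Since
\[
\int\varphi\log(p_N^2f)\,dx\le\int\varphi\,p_N^2f\,dx\le\|\varphi\|_\infty
\]
and $\varphi\log f$ is integrable, $H(J_N)\le C$ uniformly in $N$.

Let $v\in\bbR^{2N-1}$ be the gradient of $H$ at $J_N$ with respect to the diagonal and off-diagonal entries. Its components are
\[
\tilde\varphi(J_N)_{n,n},\qquad 2\tilde\varphi(J_N)_{n,n+1}-a_n^{-1}\int\varphi\,dx,
\]
and are bounded uniformly in $n$ and $N$. Let $X$ be obtained by subtracting $tv$ from the coefficients of $J_N$. For small $t>0$, independent of $N$, the off-diagonal entries of $X$ are at least $\frac12\inf a_n$. By \eqref{HS2} and Taylor's formula for the logarithm,
\[
H(X)\le H(J_N)-t\|v\|_2^2+Ct^2\|v\|_2^2,
\]
with $C$ independent of $N$ and $t$. Fixing $t$ with $Ct\le\frac12$ and using \eqref{Hlow}, we see that $\|v\|_2$ is bounded uniformly in $N$. As $N\to\infty$, the entries of $\tilde\varphi(J_N)$ converge to those of $\tilde\varphi(J)$, and Fatou's lemma gives \eqref{string}.
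\end{proof}

\begin{proof}[Proof of sufficiency]
Let $x_0\in O$, and choose a real $\chi\in C_c^\infty(O)$ equal to $1$ near $x_0$. Put $\psi=\tilde\chi$. By the Plemelj formula, the function
\begin{equation}\label{psi}
\psi(z)=i\pi+\int\frac{\chi(x)}{z-x}\,dx,\qquad z\in\bbC_+,
\end{equation}
has the real boundary values $\psi(t)$ for $t$ near $x_0$. By reflection, it continues $\psi$ analytically to a neighborhood of $\overline\Omega$, where $\Omega$ is a small disk centered at $x_0$. For $z\in\Omega$, define
\[
Q_n(z)=P_n\Big(\frac{\psi(\cdot)-\psi(z)}{\cdot-z}\Big)+\psi(z)Z .
\]
Such divided differences are familiar from ladder operators for orthogonal polynomials \cite{CI}. The $Q_n$ are symmetric, analytic, uniformly bounded on $\Omega$, and real for real $z$.

We first show that, uniformly in $z\in\Omega$ and $n\ge2$,
\begin{equation}\label{Qinv}
\|Q_n-A_nQ_{n-1}A_n^T\|\le C\epsilon_n,\qquad \epsilon_n=\|R_{n-1}(\chi)\|+\|R_n(\chi)\| .
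\end{equation}
By continuity we may assume $z\notin\bbR$. Then
\[
Q_n=P_n\big(\psi/(\cdot-z)\big)-\psi(z)W_n,
\]
and by \eqref{Wprop} the last term does not contribute to \eqref{Qinv}. We have $P_n(g)=\int g\,v_nv_n^T\,d\mu$, where $v_n=(p_n,a_np_{n-1})^T$ obeys
\[
v_n(t)=\big(A_n(z)+(t-z)D_n\big)v_{n-1}(t),\qquad D_n=\begin{pmatrix}1/a_n&0\\0&0\end{pmatrix}.
\]
Therefore
\[
Q_n-A_nQ_{n-1}A_n^T=D_nP_{n-1}(\psi)A_n^T+A_nP_{n-1}(\psi)D_n+\big((J-z)\psi(J)\big)_{n,n}D_n^2 .
\]
Now $P_{n-1}(\psi)=Z\int\chi\,dx+O(\epsilon_n)$, and
\begin{align*}
\big((J-z)\psi(J)\big)_{n,n}&=a_{n-1}\psi(J)_{n-1,n}+(b_n-z)\psi(J)_{n,n}+a_n\psi(J)_{n,n+1}\\
&=\int\chi\,dx+O(\epsilon_n).
\end{align*}
Since $D_nZA_n^T=A_nZD_n=-\frac12D_n^2$, the main terms cancel, which proves \eqref{Qinv}.

Next we show that $Q_n(x_0)$ is uniformly positive definite for large $n$. For $z\in\Omega\cap\bbC_+$, let $\varphi_z(x)=\chi(x)/(x-z)$. By \eqref{psi} and partial fractions,
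\[
\int\varphi_z\,dx=i\pi-\psi(z),\qquad\tilde\varphi_z(t)=\frac{\psi(t)-\psi(z)+i\pi}{t-z}.
\]
Hence $Q_n(z)+i\pi W_n(z)=R_n(\varphi_z)$. This tends to $0$, by \eqref{Rsum} for the real and imaginary parts of $\varphi_z$. Let $Q$ be a locally uniform limit of a subsequence of the $Q_n$. By \eqref{Wprop}, $\det Q=\pi^2/4$ and $\Re Q\ge0$ on $\Omega\cap\bbC_+$. By continuity, the real matrix $Q(x_0)$ is positive definite with determinant $\pi^2/4$. The claim now follows from Montel's theorem.

The roots of the quadratic polynomial $\mathcal Q_n(w)=(1,w)Q_n(z)(1,w)^T$ are
\[
M_n^\pm(z)=\frac{-(Q_n)_{12}\pm i\sqrt{\det Q_n}}{(Q_n)_{22}} .
\]
By equicontinuity we can shrink $\Omega$ so that, for large $n$, $(Q_n)_{22}$ is bounded away from $0$ and the functions $\pm M_n^\pm$ are analytic with values in a fixed compact subset of $\bbC_+$. Shrinking $\Omega$ further, $\Im(z+a_n^2M_n^+)$ is bounded below by a positive constant. Let $w=F_n(z,M_n^+)\in\bbC_+$. From $\mathcal Q_n(M_n^+)=0$, \eqref{row} and \eqref{Qinv}, we get
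\[
|(Q_{n-1})_{22}|\,|w-M_{n-1}^+|\,|w-M_{n-1}^-|=|\mathcal Q_{n-1}(w)|\le C\epsilon_n .
\]
Thus $|w-M_{n-1}^+|\le C\epsilon_n$. Since $(\epsilon_n)\in\ell^2$, Proposition~\ref{Pmain} with $q=1$ gives $x_0\in\Sz(J)$.
\end{proof}

\section{Proof of Theorem~\ref{Tgap}}\label{S5}

Let $W_n^{[m]}$ and $R_n^{[m]}$ be the quantities of Section~\ref{S4} for the matrix $J^{[m]}$. We first compare $R_n$ with $R_n^{[m]}$, and then relate $R_n^{[m]}$ to the gaps of $J^{[m]}$.

\begin{lemma}\label{Lcomp}
If \eqref{bdd} and \eqref{var} hold, then for every real $\varphi\in C_c^\infty(\bbR)$,
\[
\sum_{m=0}^\infty\ \sum_{n=mq+1}^{mq+q}\|R_n(\varphi)-R_n^{[m]}(\varphi)\|^2<\infty .
\]
\end{lemma}

\begin{proof}
Extend $J$ to $\ell^2(\bbZ)$ by $a_j=b_j=0$ for $j\le0$. Then $d_j=|a_{j+q}-a_j|+|b_{j+q}-b_j|$ is in $\ell^2(\bbZ)$. Let $L=2\sup a_n+\sup|b_n|$. On $[-L,L]$, expand $\tilde\varphi=\sum_kc_kg_k$ in the Chebyshev polynomials $g_k(L\cos\theta)=\cos k\theta$. The $c_k$ decay faster than any power of $k$, and $|g_k'|\le k^2/L$ on $[-L,L]$.

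Let $mq<n\le mq+q$. The entries of $g_k(J)$ and $g_k(J^{[m]})$ with indices in $\{n,n+1\}$ are unchanged if both matrices are truncated to the sites $|j-n|\le k+1$. On these sites, their coefficients differ by at most $\sum_{|j-n|\le k+q}d_j$. By \eqref{HS1},
\[
\|R_n(\varphi)-R_n^{[m]}(\varphi)\|\le C\sum_k|c_k|(k+1)^3\sum_{|j-n|\le k+q}d_j .
\]
The $\ell^2$ norm in $n$ of the right side is at most $C\|d\|_2\sum_k|c_k|(k+1)^4<\infty$.
\end{proof}

The discriminants of the $J^{[m]}$ have uniformly bounded derivatives on $[-L,L]$. So there is $\ell>0$ such that all bands of all $J^{[m]}$ have length at least $\ell$.

\begin{lemma}\label{Lper}
For all $m,n$ and real $\varphi\in C_c^\infty(\bbR)$,
\begin{equation}\label{Rgap}
R_n^{[m]}(\varphi)=\int_{\bbR\setminus\sigma(J^{[m]})}\varphi(x)W_n^{[m]}(x)\,dx .
\end{equation}
If $G$ is a bounded component of $\bbR\setminus\sigma(J^{[m]})$, then
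\begin{equation}\label{twoside}
\int_G\|W_n^{[m]}\|\,dx\le C|G|,\qquad\Big\|\int_GW_n^{[m]}\,dx\Big\|\ge\frac\pi4|G|-C|G|^2,
\end{equation}
with $C$ independent of $m$, $n$ and $G$.
\end{lemma}

\begin{proof}
Write $W=W_n^{[m]}$. Let $\Phi=A_{n+q}\cdots A_{n+1}$ be formed from $J^{[m]}$, and let $\Delta=\tr\Phi$. In \eqref{VZV}, the columns of $V_n$ are eigenvectors of $\Phi$, with eigenvalues $\zeta$ and $\zeta^{-1}$. Since $\det V_n=1$, it follows that
\[
(\zeta-\zeta^{-1})W=\Big(\Phi-\frac\Delta2\Big)\begin{pmatrix}0&1\\-1&0\end{pmatrix}=:N .
\]
Thus $W=N/\sqrt{\Delta^2-4}$ for a branch of the root, and $N$ has real polynomial entries. The boundary values of $W$ are real where $|\Delta|>2$ and purely imaginary where $|\Delta|<2$. Near a simple zero $E$ of $\Delta^2-4$, $W=O(|z-E|^{-1/2})$. Near a double zero $W$ is bounded, since a pole would give an eigenvalue of the periodic matrix $J^{[m]}$.

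As $y\downarrow0$, $\int\varphi(x)\Re(t-x-iy)^{-1}dx\to\tilde\varphi(t)$ uniformly in $t$. So
\[
R_n^{[m]}(\varphi)=\lim_{y\downarrow0}\int\varphi(x)\Re W(x+iy)\,dx,
\]
and \eqref{Rgap} follows by dominated convergence.

Let $G=(\xi-w,\xi+w)$. Apart from $\xi\pm w$, all zeros of $\Delta^2-4$ are at distance at least $\ell$ from $G$. Its leading coefficient is bounded above and below by \eqref{bdd}. Therefore, on $G$,
\[
W(x)=\frac{Y(x)}{\sqrt{w^2-(x-\xi)^2}},\qquad\det Y(x)=-\frac{w^2-(x-\xi)^2}4,
\]
where $Y$ is real symmetric and $Y,Y',Y''$ are bounded on $\overline G$, uniformly in $m,n,G$.

The diagonal entries of $W$ increase on $G$, so they cannot tend to the same infinity at both endpoints. Hence each diagonal entry of $Y$ vanishes somewhere in $\overline G$, and is $O(w)$ on $G$. By the formula for $\det Y$, so is the off-diagonal entry. This gives the first inequality in \eqref{twoside}.

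By Taylor's formula at $\xi$, whose linear term integrates to zero, $\int_GW\,dx=\pi Y(\xi)+O(w^2)$. Since $\|Y(\xi)\|\ge|\det Y(\xi)|^{1/2}=w/2$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgap}]
Write $\gamma_m(I)=|I\setminus\sigma(J^{[m]})|$.

Suppose that \eqref{gaps} holds. We may take $I$ bounded. Let $\varphi\in C_c^\infty(I)$ be real. Since $\gamma_m(I)\to0$, for large $m$ every component of $\bbR\setminus\sigma(J^{[m]})$ which meets $\supp\varphi$ lies in $I$. Then Lemma~\ref{Lper} gives $\|R_n^{[m]}(\varphi)\|\le C\gamma_m(I)$. By Lemma~\ref{Lcomp}, \eqref{Rsum} holds, and Theorem~\ref{Tloc} gives $I\subset\Sz(J)$.

Conversely, let $x_0\in\Sz(J)$. Choose open intervals $I\Subset I_1\Subset I_2\subset\Sz(J)$ with $x_0\in I$ and $|I_2|<\ell$. By the last inclusion in \eqref{incl}, $I_2$ lies in the spectrum of every right limit. Since $\sigma(J^{[m]})$ consists of $q$ bands, any two-sided Jacobi matrix $J'$ obeys
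\begin{equation}\label{pert}
|\sigma(J')\setminus\sigma(J^{[m]})|\le2q\|J'-J^{[m]}\| .
\end{equation}
Every subsequence of the $J^{[m]}$ has a further subsequence converging in norm to a right limit. Hence $\gamma_m(I_2)\to0$.

Choose a real $\varphi\in C_c^\infty(I_2)$ equal to $1$ on $I_1$. Let $m$ be large, and suppose that a component $G$ of $\bbR\setminus\sigma(J^{[m]})$ meets $I$. Then $G\subset I_1$ and $|G|$ is small. No other component meets $I_2$, because $|I_2|<\ell$. By Lemma~\ref{Lper},
\[
\gamma_m(I)\le|G|\le2\|R_{mq+1}^{[m]}(\varphi)\| .
\]
If no component meets $I$, then $\gamma_m(I)=0$. So Theorem~\ref{Tloc} and Lemma~\ref{Lcomp} imply \eqref{gaps}.
\end{proof}

\section{Proofs of Corollaries~\ref{Cq1}, \ref{Cex} and \ref{CHS}}\label{S6}

\begin{proof}[Proof of Corollary~\ref{Cq1}]
We argue as in \cite[Section 4]{LL}, using Theorem~\ref{Tinf}. For $q=1$, the right limits have constant coefficients $(\alpha,\beta)$, which range over the limit points of $(a_n,b_n)$, and spectra $[\beta-2\alpha,\beta+2\alpha]$. Both intersections in \eqref{incl} then agree with the stated interval up to its endpoints. If all right limits have spectrum $\mathcal S$, they share a discriminant \cite[Chapter 5]{Simon}, and both intersections agree with $\mathcal S$ up to a finite set.
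\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cex}]
Since $\beta_{n+1}-\beta_n=O(n^{-2/3})$, \eqref{var} holds with $q=2$. For $|\beta|\le\frac32$, let $w=\operatorname{dist}(\beta,F)\le2$, and let $J_\beta$ have coefficients $a_n=1$, $b_n=\beta+(-1)^nw$. The right limits are the $J_\beta$ and their shifts. The discriminant of $J_\beta$ is $(x-\beta)^2-w^2-2$, so
\[
\sigma(J_\beta)=\{x\mid w\le|x-\beta|\le\sqrt{4+w^2}\}\supset F .
\]
If $|x|>\frac32$, then $x\notin\sigma(J_\beta)$ for one of $\beta=\pm\frac32$. If $|x|\le\frac32$, take $\beta=x$. Then $x$ is not in the $2$-interior of $\sigma(J_\beta)$, and $x\in\sigma(J_\beta)$ only if $x\in F$. This identifies the two intersections.

By \eqref{pert} with $J'=J_{\beta_{2m+1}}$, we have $|F\setminus\sigma(J^{[m]})|=O(m^{-2/3})$. Theorem~\ref{Tgap} gives $\Int F\subset\Sz(J)$, and the opposite inclusion follows from \eqref{incl}.
\end{proof}

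\begin{proof}[Proof of Corollary~\ref{CHS}]
Applying \eqref{HS1} to the truncations of $J$ and $J'$ and using Fatou's lemma, we see that $\tilde\varphi(J)-\tilde\varphi(J')$ is Hilbert--Schmidt. Also $(a_n-a_n')\in\ell^2$. So \eqref{string} holds for $J$ if and only if it holds for $J'$.
\end{proof}

\section{Proof of Theorem~\ref{Tsharp}}\label{S7}

We use the method of \cite{Last07} and \cite[Section 5]{LL}, in which gaps of periodic operators are moved slowly across all energies. Our periodic operators are almost Mathieu operators with frequency $1/p$. Their gaps are exponentially small in $p$, so the construction has to be made quantitative.

Choose $\lambda\in(0,2)$ so that $\alpha=\log(2/\lambda)$ obeys $24\pi\alpha<c$. For an integer $p\ge3$, let $\delta_p=e^{-\alpha p}$, and let $\Delta_p(x,\theta)$ be the discriminant for the $p$-periodic coefficients $a_n=1$, $b_n=\lambda\cos(2\pi n/p+\theta)$. Let $\mathcal G_p$ be the set of endpoints obtained by dividing $[-8/p,8/p]$ into $\lceil192p^3/\delta_p\rceil$ equal parts. Its spacing is at most $h_p=\delta_p/(12p^4)$.

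\begin{lemma}\label{Lamo}
For each $x\in\bbR$ there are $s\in\mathcal G_p$ and $\theta\in\{0,\pi/p\}$ such that $|\Delta_p(x-s,\theta)|\ge2+\delta_p$.
\end{lemma}

\begin{proof}
As a function of $\theta$, $\Delta_p$ is a real trigonometric polynomial of degree $p$ with period $2\pi/p$. The coefficient of $e^{ip\theta}$ is $\prod_{n=1}^p(-\frac\lambda2e^{2\pi in/p})=-\delta_p$. This gives Chambers' formula \cite{Cha},
\[
\Delta_p(x,\theta)=\Delta(x)-2\delta_p\cos p\theta,\qquad\Delta(x)=\Delta_p\big(x,\tfrac\pi{2p}\big).
\]
So it suffices to find a closed interval of length $h_p$ in $[x-8/p,x+8/p]$ on which $|\Delta|\ge2-\delta_p$.

The band edges of $\Delta$ cut $[x,x+1/p]$ into at most $3p$ pieces, so one piece has length at least $1/(3p^2)$. If $|\Delta|\ge2$ on it, we are done. Otherwise it lies in a band $\mathfrak b$. Each band is traced by an eigenvalue of $e^{ik}S+e^{-ik}S^{-1}+b$ on $\ell^2(\bbZ/p\bbZ)$ as $k$ runs over $[0,\pi/p]$. Hence $|\mathfrak b|\le2\pi/p$, and $\mathfrak b\subset[x-8/p,x+8/p]$. By Markov's inequality, $|\Delta'|\le4p^2/|\mathfrak b|\le12p^4$ on $\mathfrak b$. So $|\Delta|\ge2-\delta_p$ on the part of $\mathfrak b$ within $h_p$ of an endpoint.
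\end{proof}

We build $b$ by concatenating segments indexed by $(p,\theta,s)$, where $p\ge3$, $\theta\in\{0,\pi/p\}$ and $s\in\mathcal G_p$, in lexicographic order. The segment $(p,\theta,s)$ consists of $\lceil p^2/\delta_p\rceil$ copies of the block
\[
s+\lambda\cos(2\pi n/p+\theta),\qquad n=1,\dots,p .
\]
The total length of the segments with first index at most $p$ is
\begin{equation}\label{Np}
N_p\le C\sum_{k\le p}k^6\delta_k^{-2}\le Ce^{3\alpha p}.
\end{equation}
We have $b_{n+1}-b_n\to0$, $\limsup b_n=\lambda$ and $\liminf b_n=-\lambda$. So the right limits are the constant potentials $\beta\in[-\lambda,\lambda]$, and the intersection of their $1$-interiors is $(-2+\lambda,2-\lambda)$.

Let $T_n=A_n\cdots A_1$. By a result of Last--Simon \cite{LS}, in the form stated in \cite[Proposition 5.1]{LL},
\begin{equation}\label{LSb}
\sum_{n\le N}\|T_n(x)\|^2=O(N\log^2N)\qquad\text{for a.e.\ }x\in\Sigma_\ac(J).
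\end{equation}
For any $x$ and $p$, Lemma~\ref{Lamo} provides a segment in which the transfer matrix over one block has spectral radius at least $1+\delta_p$. The transfer matrix over the whole segment has norm at least $(1+\delta_p)^{p^2/\delta_p}\ge2^{p^2}$. It equals $T_nT_k^{-1}$ for some $k<n\le N_p$, and $\|T_k^{-1}\|=\|T_k\|$. Thus $\max_{n\le N_p}\|T_n(x)\|^2\ge2^{p^2}$. By \eqref{Np}, the estimate in \eqref{LSb} fails for every $x$, so $\Sigma_\ac(J)=\emptyset$.

It remains to estimate the integral in \eqref{inf}. The contribution of $\hat a(\xi)=e^{i\xi}/(1-e^{i\xi})$ is finite. Write $b_n=s_n+v_n$, where $s_n$ is the constant part and $v_n$ the cosine part. Call the union of the segments with a given $(p,\theta)$ a sweep. The total variation of $s_n$ over a sweep, including the jump at its end, is $O(1/p)$. Hence $(S-1)s\in\ell^2$.

On a sweep $P$, $v$ agrees with a single cosine sequence $v^P$ of frequency $2\pi/p$. Within two sites of the junction of two sweeps, both cosines equal $\lambda+O(p^{-2})$. Therefore
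\[
(S-1)^2b-\sum_Pu^P\in\ell^2,\qquad u^P=\mathbf 1_P\,(S-1)^2v^P .
\]
On $P$, $u^P$ is a linear combination of $e^{\pm2\pi in/p}$ with coefficients $O(p^{-2})$. Let $0<|\xi|\le\pi$. If $p\ge4\pi/|\xi|$, summing geometric series gives $|\widehat{u^P}(\xi)|\le Cp^{-2}|\xi|^{-1}$. For the remaining sweeps we bound $|\widehat{u^P}|$ by a constant times the length of $P$ and use \eqref{Np}. Thus $\sum_P\widehat{u^P}$ converges locally uniformly for $\xi\ne0$, and
\[
|1-e^{i\xi}|^2|\hat b(\xi)|\le Ce^{12\pi\alpha/|\xi|}+g(\xi),\qquad g\in L^2 .
\]
Since $|1-e^{i\xi}|\le|\xi|$ and $24\pi\alpha<c$, the integral in \eqref{inf} is finite for this $c$. This proves Theorem~\ref{Tsharp}.

\begin{thebibliography}{99}

\bibitem{BLS}
Breuer, J., Last, Y., Simon, B., \emph{The Nevai condition}, Constr. Approx. \textbf{32} (2010), 221--254.

\bibitem{Car}
Carmona, R., \emph{One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types}, J. Funct. Anal. \textbf{51} (1983), 229--258.

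\bibitem{Cha}
Chambers, W. G., \emph{Linear-network model for magnetic breakdown in two dimensions}, Phys. Rev. \textbf{140} (1965), A135--A143.

\bibitem{CI}
Chen, Y., Ismail, M. E. H., \emph{Ladder operators and differential equations for orthogonal polynomials}, J. Phys. A \textbf{30} (1997), 7817--7829.

\bibitem{CK}
Christ, M., Kiselev, A., \emph{WKB and spectral analysis of one-dimensional Schr\"odinger operators with slowly varying potentials}, Comm. Math. Phys. \textbf{218} (2001), 245--262.

\bibitem{DK}
Deift, P., Killip, R., \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. \textbf{203} (1999), 341--347.

\bibitem{Den}
Denisov, S., \emph{On a conjecture by Y. Last}, J. Approx. Theory \textbf{158} (2009), 194--213.

\bibitem{FHS}
Froese, R., Hasler, D., Spitzer, W., \emph{Transfer matrices, hyperbolic geometry and absolutely continuous spectrum for some discrete Schr\"odinger operators on graphs}, J. Funct. Anal. \textbf{230} (2006), 184--221.

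\bibitem{GNR}
Gamboa, F., Nagel, J., Rouault, A., \emph{Sum rules via large deviations}, J. Funct. Anal. \textbf{270} (2016), 509--559.

\bibitem{KSh}
Kaluzhny, U., Shamis, M., \emph{Preservation of absolutely continuous spectrum of periodic Jacobi operators under perturbations of square-summable variation}, Constr. Approx. \textbf{35} (2012), 89--105.

\bibitem{Kil}
Killip, R., \emph{Perturbations of one-dimensional Schr\"odinger operators preserving the absolutely continuous spectrum}, Int. Math. Res. Not. (2002), no.~38, 2029--2061.

\bibitem{KS}
Killip, R., Simon, B., \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. (2) \textbf{158} (2003), 253--321.

\bibitem{KLS}
Kiselev, A., Last, Y., Simon, B., \emph{Stability of singular spectral types under decaying perturbations}, J. Funct. Anal. \textbf{198} (2003), 1--27.

\bibitem{Last07}
Last, Y., \emph{Destruction of absolutely continuous spectrum by perturbation potentials of bounded variation}, Comm. Math. Phys. \textbf{274} (2007), 243--252.

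\bibitem{LL}
Last, Y., Lukic, M., \emph{$\ell^2$ bounded variation and absolutely continuous spectrum of Jacobi matrices}, arXiv:1702.05245.

\bibitem{LS}
Last, Y., Simon, B., \emph{Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. \textbf{135} (1999), 329--367.

\bibitem{Loo}
Loomis, L. H., \emph{A note on the Hilbert transform}, Bull. Amer. Math. Soc. \textbf{52} (1946), 1082--1086.

\bibitem{Luk}
Lukic, M., \emph{Square-summable variation and absolutely continuous spectrum}, J. Spectr. Theory \textbf{4} (2014), 815--840.

\bibitem{MNV}
Molchanov, S., Novitskii, M., Vainberg, B., \emph{First KdV integrals and absolutely continuous spectrum for 1-D Schr\"odinger operator}, Comm. Math. Phys. \textbf{216} (2001), 195--213.

\bibitem{NPVY}
Nazarov, F., Peherstorfer, F., Volberg, A., Yuditskii, P., \emph{On generalized sum rules for Jacobi matrices}, Int. Math. Res. Not. (2005), no.~3, 155--186.

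\bibitem{Rem}
Remling, C., \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. (2) \textbf{174} (2011), 125--171.

\bibitem{Simon}
Simon, B., \emph{Szeg\H o's theorem and its descendants}, Princeton University Press, Princeton, NJ, 2011.

\bibitem{Stolz}
Stolz, G., \emph{Spectral theory for slowly oscillating potentials. I. Jacobi matrices}, Manuscripta Math. \textbf{84} (1994), 245--260.

\bibitem{Yan}
Yan, J., \emph{An algebra model for the higher-order sum rules}, Constr. Approx. \textbf{48} (2018), 453--471.

\end{thebibliography}

\end{document}
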